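\documentclass[aps,pra,amsmath,amssymb]{revtex4}
\def\cp#1{\mathbf{#1}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Borromean Binding at Every Mass Ratio and Infinitely Many Efimov Towers\\ in Spin-Orbit Coupled Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onset of pairing between Rashba spin-orbit coupled fermions and an impurity atom in three dimensions. Numerical work has found that a universal Borromean trimer forms before the dimer if the fermion-to-impurity mass ratio is at least $0.39$. We prove that this happens at every mass ratio, and that the number of Borromean trimers diverges as the inverse distance to the dimer threshold. At the threshold, the dimer band is exactly flat on a disk of center-of-mass momenta, and there are infinitely many Efimov towers, even for equal masses. The trimer energies scale as $-1/m^2$ at large angular momentum $m$. The number of trimers below the energy $E$ therefore grows as $|E|^{-1/2}$, in place of Efimov's logarithm. All prefactors are fixed by a two-dimensional integral operator that depends only on the mass ratio.
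\end{abstract}
\maketitle

\section{Introduction}

Synthetic spin-orbit coupling (SOC) makes the single-particle dispersion of an ultracold gas adjustable~\cite{socexp}. Yi, Zhang and Cui have reviewed how the modified dispersion produces finite-momentum pairing, topological superfluidity and new few-body states~\cite{review}. In one of their examples, trimer formation precedes pairing. Two fermions of mass $m_a$ with Rashba SOC bind an impurity of mass $m_b$, although no dimer lies below the two-atom threshold. This Borromean trimer is universal, as it depends on the interaction only through the scattering length. Cui and Yi found it numerically at zero total momentum, for mass ratios $\eta=m_a/m_b\geq0.39$~\cite{cuiyi}.

Related studies have treated trimers in a two-dimensional Rashba Fermi sea~\cite{qiu}, and the fate of the bosonic Efimov spectrum under one-dimensional SOC~\cite{guan}. Without SOC, two identical fermions and a third atom have infinitely many trimers only for $\eta>\eta_*\approx13.607$~\cite{efimov,naidon}. An isotropic SOC on the third atom favors universal trimers, but was found to leave $\eta_*$ unchanged~\cite{shi}. Confinement can lower the critical ratio~\cite{nt08}, and long-range hopping can alter the scaling law~\cite{dos}. To our knowledge, however, Ref.~\cite{cuiyi} remains the strongest result for the three-dimensional Rashba mixture.

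In this work, we determine the asymptotic trimer spectrum of that mixture analytically. We show that Borromean binding needs no minimum mass ratio, and that arbitrarily many Borromean trimers appear near the dimer threshold. We also obtain the exact laws by which they accumulate.

Several ingredients come from earlier work. Our low-energy equation is an anisotropic version of the bilayer three-body problem of Nishida and Tan~\cite{nt11}. The counting within one tower follows Sobolev's method~\cite{sobolev}. High momenta are controlled by an inequality of Correggi {\it et al.}~\cite{correggi}. For moving trimers, we adapt the variational argument known for one Rashba particle in a potential well~\cite{ring}.

We set up the model in Sec.~\ref{sec_model} and solve the two-body problem in Sec.~\ref{sec_pair}. In Sec.~\ref{sec_trimer}, we describe the binding mechanism and state the results, which are proved in Sec.~\ref{sec_proof}. A summary follows in Sec.~\ref{sec_fin}.

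\section{Single-particle dispersion and interaction}\label{sec_model}

We use the model of Ref.~\cite{cuiyi}, with $\hbar=1$ and the band minimum at zero energy:
\begin{align}
H=&\sum_{\cp k}a^\dag_{\cp k}\left[\frac{k^2+\lambda^2}{2m_a}+\frac{\lambda}{m_a}(k_x\sigma_x+k_y\sigma_y)\right]a_{\cp k}+\sum_{\cp k}\frac{k^2}{2m_b}b^\dag_{\cp k}b_{\cp k}\nonumber\\
&+\frac UV\sum_{\cp k,\cp k',\cp Q}a^\dag_{\cp k\uparrow}b^\dag_{\cp Q-\cp k}b_{\cp Q-\cp k'}a_{\cp k'\uparrow}.
\end{align}
Here, $1/U=\mu/(2\pi a_s)-V^{-1}\sum_{\cp k}2\mu/k^2$, where $a_s$ is the scattering length and $\mu$ the reduced mass. We measure momenta in units of $\lambda$ and energies in units of $\lambda^2/2\mu$, and define
\begin{equation}
u=\frac{\eta}{1+\eta},\qquad v=1-u.
\end{equation}

Both helicity branches can be described with one signed radial coordinate $t\in\mathbb R$. The state $\xi=(t,\varphi,z)$ has momentum $\cp k=(t\cos\varphi,t\sin\varphi,z)$ and spinor $(1,-e^{i\varphi})/\sqrt2$. It belongs to the lower branch for $t>0$ and to the upper branch for $t<0$. Its energy is $vr^2$, where
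\begin{equation}
\cp r=(x,z),\qquad x=t-1.
\end{equation}
The ring of ground states is thus $\cp r=0$. Every state has the spin-up weight $1/2$, which we absorb in the measure $d\nu=|t|\,dt\,d\varphi\,dz/4\pi^2$.

\section{Pairing under the Rashba SOC}\label{sec_pair}

\subsection{Dimers with finite center-of-mass momentum}

A dimer with energy $-w$ and in-plane momentum $\cp Q$ of magnitude $q$ satisfies
\begin{equation}
\frac1{a_s}=F(q,w)\equiv\int d\nu\left[\frac1{k^2}-\frac1{w+vr^2+u(\cp Q-\cp k)^2}\right].
\end{equation}
A component $Q_z$ simply adds $uvQ_z^2$ to $w$. The second denominator equals $z^2+t^2-2tt_0+R^2$, with
\begin{equation}
t_0=v+uq\cos\varphi,\qquad R^2=v+uq^2+w.
\end{equation}
Integrating over $z$, and then over $t$ between symmetric limits, we have
\begin{equation}
F=\frac12\left\langle\int dt\left[1-\frac{|t|}{\sqrt{t^2-2tt_0+R^2}}\right]\right\rangle=R-\left\langle t_0\artanh\frac{t_0}R\right\rangle,\label{eq_Fav}
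\end{equation}
where $\langle\cdots\rangle$ is the angular average. For $a\geq|b|$ and $S=\sqrt{a^2-b^2}$, one has $\langle\ln(a+b\cos\varphi)\rangle=\ln[(a+S)/2]$ and $\langle b\cos\varphi\ln(a+b\cos\varphi)\rangle=a-S$. Hence
\begin{align}
F(q,w)&=\frac{S_++S_-}2-\frac v2\ln\frac{R+v+S_+}{R-v+S_-},\label{eq_F}\\
S_\pm^2&=(R\pm v)^2-u^2q^2=v(R\pm1)^2+uw.\label{eq_S}
\end{align}
Differentiating Eq.~(\ref{eq_Fav}) and using $\langle(R\pm t_0)^{-1}\rangle=1/S_\pm$, we also find
\begin{equation}
\frac{\partial F}{\partial w}=\frac14\left(\frac1{S_+}+\frac1{S_-}\right)>0.\label{eq_dF}
\end{equation}

\subsection{Flat dimer band}

For $w=0$ and $q\leq1$, we have $R\leq1$ and $S_\pm=\sqrt v(1\pm R)$. Then $R\pm v+S_\pm=(1\pm\sqrt v)(R+\sqrt v)$, and $R$ drops out of Eq.~(\ref{eq_F}):
\begin{equation}
F(q,0)=\sqrt v-v\artanh\sqrt v\equiv\frac1{a_c}\qquad(0\leq q\leq1).\label{eq_flat}
\end{equation}
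For $q>1$, one finds $F(q,0)=\sqrt vR-v\artanh(\sqrt v/R)>1/a_c$. The threshold at $q=0$ was obtained in Ref.~\cite{cuiyi}. Equation~(\ref{eq_flat}) shows that all pairs with in-plane momentum $q<1$ reach zero energy together. They are true bound states, since the continuum at their momentum starts at $uv(1-q)^2$. On the edge $q=1$ they meet the continuum, and two-body scattering is resonant along the entire ring.

We measure the distance to this threshold by
\begin{equation}
\delta=\frac1{a_c}-\frac1{a_s}.
\end{equation}
For $\delta>0$, no dimer has zero or negative energy at any momentum. Every trimer with negative energy is then Borromean in the sense of Refs.~\cite{review,cuiyi}. From now on, $0\leq\delta\leq1$.

\section{Trimer states under the Rashba SOC}\label{sec_trimer}

\subsection{Three-body equation}

A trimer with energy $E=-\kappa^2$ and in-plane total momentum $\cp P$ has the wave function
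\begin{equation}
\Psi(\xi,\xi')=\frac{f(\xi)-f(\xi')}{D(\xi,\xi')},\qquad D=\kappa^2+v(r^2+r'^2)+u(\cp P-\cp k-\cp k')^2.
\end{equation}
The Schr\"odinger equation reduces to~\cite{cuiyi}
\begin{align}
L(\kappa)f&\equiv T(\xi)f(\xi)+\int d\nu'\frac{f(\xi')}{D(\xi,\xi')}=0,\label{eq_stm}\\
T(\xi)&=F\big(|\cp P-\cp k_\perp|,\ \kappa^2+vr^2+uvz^2\big)-1/a_s.
\end{align}
For $\eta<\eta_*$, we solve this equation without a cutoff, in the space $\mathcal H$ with squared norm $\int d\nu\,(1+r)|f|^2$. This is the usual zero-range model with no three-body parameter~\cite{correggi}, so all its trimers are universal. For $\eta\geq\eta_*$, we prevent short-distance collapse by restricting $f$ to $r\leq\Lambda$, with any fixed $\Lambda\geq1$. The results stated below do not depend on $\Lambda$.

At $\cp P=0$, the equation separates into sectors $f\propto e^{im\varphi}$, with total angular momentum $J_z=m+1$. Let $N_m(\kappa,\delta)$ be the number of trimers with $E<-\kappa^2$ in sector $m$, and let $N=\sum_mN_m$.

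\subsection{From the ring to a bilayer}

We first give a qualitative picture. At $\cp P=0$ and low energy, the two fermions sit at opposite points of the ring, where they behave as distinguishable particles. Momentum along the ring costs no energy, so they do not move in the tangential direction. Their separation in that direction is fixed by the angular momentum, $d=|m|$. The impurity moves in all three dimensions and is resonant with both. This is the geometry of two atoms in parallel layers, which has an Efimov effect at any mass ratio~\cite{nt11}. Here, infinitely many layer separations are realized at once.

The operator that makes this picture precise acts on $L^2(\mathbb R^2)$ and has the kernel
\begin{align}
\mathcal B_{\kappa,\delta,d}(\cp r,\cp r')&=\frac{e^{-dA/\sqrt u}}{2\pi A\sqrt{W(\cp r)W(\cp r')}},\label{eq_B}\\
A^2&=\kappa^2+v(r^2+r'^2)+u|\cp r-\cp r'|^2,\\
W(\cp r)&=\sqrt{\kappa^2+(1-u^2)r^2}+\sqrt{uv}\,x+2\sqrt u\,\delta.
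\end{align}
It differs from the bilayer operator by the term $\sqrt{uv}\,x$, which reflects the flat band. It commutes with the reflection $\Pi:z\to-z$, and we write $\mathcal B^\pm$ for its even and odd parts.

Let $d_1^\pm\geq d_2^\pm\geq\cdots$ be the values of $d>0$, with multiplicity, at which $\mathcal B^\pm_{1,0,d}$ has the eigenvalue $1$. Define $\tilde d_j^\pm$ in the same way from $\mathcal B^\pm_{0,1,d}$. These numbers depend only on $\eta$. We will show that both even sequences are infinite, and that
\begin{equation}
\mathcal C=\sum_{j,\pm}d_j^\pm,\qquad\tilde{\mathcal C}=\sum_{j,\pm}\tilde d_j^\pm
\end{equation}
are positive and finite.

\subsection{Trimer spectrum}

The following statements hold for every $\eta>0$. The upper sign refers to odd $m$, and the lower sign to even $m$.

(i) {\it Efimov towers.} At the dimer threshold, for each fixed $m$,
\begin{equation}
\lim_{\kappa\to0}\frac{N_m(\kappa,0)}{\ln(1/\kappa)}=\frac{s^\pm}\pi,\qquad s^+>0.73.\label{eq_r1}
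\end{equation}
Here, $s^\pm$ are the sums of Efimov exponents defined in Sec.~\ref{sec_exp}. Every odd sector thus contains infinitely many trimers. For $\eta\geq5.5$, so does every even sector.

(ii) {\it Power-law accumulation.} At the dimer threshold, let $E_{j,m}$ be the $j$th level in sector $m$. For every $j$ for which $d_j^\pm$ exists,
\begin{equation}
\lim_{|m|\to\infty}m^2E_{j,m}=-(d_j^\pm)^2.\label{eq_r2}
\end{equation}
Moreover, $\kappa N(\kappa,0)\to\mathcal C$ as $\kappa\to0$. With units restored, the number of trimers below $E$ is
\begin{equation}
N\simeq\frac{\mathcal C\,\lambda}{\sqrt{2\mu|E|}}\qquad(E\to0^-).\label{eq_r3}
\end{equation}

(iii) {\it Borromean trimers.} As $\delta\to0^+$, $\delta\,N(0,\delta)\to\tilde{\mathcal C}$. With units restored, the number of Borromean trimers at $\cp P=0$ is
\begin{equation}
N_{\rm B}\simeq\frac{\tilde{\mathcal C}\,\lambda}{1/a_c-1/a_s}.\label{eq_r4}
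\end{equation}
In particular, the Borromean window is open at every mass ratio.

(iv) {\it Moving trimers.} At the dimer threshold, there are infinitely many trimers at every in-plane momentum $0<P<2$. Any given number of them survives for sufficiently small $\delta>0$.

These results can be compared with published numbers. The bilayer ground state has $\kappa d=0.222$ for $\eta=40/6$ and $\kappa d=0.0310$ for $\eta=6/40$~\cite{nt11}. The term $\sqrt{uv}\,x$ averages to zero for radial functions, so these values are variational lower estimates of $d_1^+$. The first is close to $\kappa\approx0.2$, the value found in Ref.~\cite{cuiyi} for $\eta=40/6$ and $m=1$. The second gives $\kappa^2\approx10^{-3}$ at $d=1$, which is the binding energy used there to define the onset of a trimer. This suggests that the bound $\eta\geq0.39$ reflects that numerical criterion. The proofs do not use this comparison.

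\section{Counting the trimers}\label{sec_proof}

Below, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $\eta$, $\Lambda$ and $P$. For a self-adjoint $X$, we let $n(\beta,X)$ be the dimension of its spectral subspace above $\beta$. We use Weyl's inequality in the form
\begin{equation}
n(\beta+\epsilon,X+Y)\leq n(\beta,X)+\epsilon^{-2}\|Y\|_2^2,\label{eq_weyl}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt (HS) norm.

\subsection{Counting rule and high momenta}

Without SOC and at resonance, $T$ and $D$ become $T^0=\sqrt{\kappa^2+(1-u^2)k^2}$ and $D^0=\kappa^2+v(k^2+k'^2)+u(\cp k+\cp k')^2$. Proposition 3.1 of Ref.~\cite{correggi}, applied to two fermions, gives
\begin{equation}
\int\frac{d^3k\,d^3k'}{2\pi^2}\frac{g^*(\cp k)g(\cp k')}{D^0}\geq-\gamma\int d^3k\,T^0|g|^2,\qquad
\gamma=\frac2{\pi u^2}\left(\frac u{\sqrt{1-u^2}}-\arcsin u\right),\label{eq_corr}
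\end{equation}
with $\gamma<1$ for $\eta<\eta_*$. Taking for $g$ the sum of the two helicity components of $f$, we see that the operator with kernel $1/D^0$ is at least $-\gamma T^0$ on $L^2(d\nu)$.

The SOC changes these quantities by bounded amounts:
\begin{equation}
|T-T^0|\leq C,\qquad|\sqrt D-\sqrt{D^0}|\leq C.\label{eq_comp}
\end{equation}
The second bound is the triangle inequality. By the same inequality, $S_\pm$ differ by at most $\sqrt v$ from $\sqrt{vR^2+uw}=[v^2+\kappa^2+vr^2+uv(\cp P-\cp k)^2]^{1/2}$, which is within a constant of $T^0$. The logarithm in Eq.~(\ref{eq_F}) is bounded, since $0\leq S_+-S_-\leq2\sqrt v$ and $R-v\geq\sqrt v-v$. This proves the first bound.

Where $\kappa^2+r^2$ is large, Eq.~(\ref{eq_comp}) gives $|1/D-1/D^0|\leq C(k^2+k'^2)^{-3/2}$. This kernel defines a bounded operator, by the Schur test with the function $k^{-3/2}$. For $f$ supported there, $\langle f,Lf\rangle\geq\langle f,[(1-\gamma)T^0-C]f\rangle$. For $\eta<\eta_*$, we can therefore choose $\Lambda\geq1$ and $\gamma'<1$ such that
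\begin{equation}
\langle f,Lf\rangle\geq(1-\gamma')\langle f,Tf\rangle\quad\text{if $f$ is supported in }\kappa^2+r^2>\Lambda^2.\label{eq_uv}
\end{equation}
We call $r\leq\Lambda$ the inner region and $r>\Lambda$ the outer region. In the model with a cutoff, the outer region is absent, and $L$ is positive at large $\kappa$ by Eq.~(\ref{eq_comp}).

For $\kappa>0$, Eqs.~(\ref{eq_dF}) and (\ref{eq_comp}) show that $T$ is positive and comparable to $1+r$. Write $L=T^{1/2}(1-B)T^{1/2}$. Since $D\geq\kappa^2+v(r^2+r'^2)$, the same Schur test shows that $B$ is bounded, and its blocks with an inner index are HS. Its outer block is at most $\gamma'$. Hence $L$ is a coercive form on $\mathcal H$ plus a compact one. Furthermore, with $D_i=D|_{\kappa=\kappa_i}$,
\begin{equation}
\langle f,[L(\kappa_1)-L(\kappa_2)]f\rangle=\frac{\kappa_1^2-\kappa_2^2}2\int d\nu\,d\nu'\,\frac{|f(\xi)-f(\xi')|^2}{D_1D_2}.
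\end{equation}
The nonpositive min-max levels of $L$ thus increase strictly and continuously with $\kappa$, and all levels are positive at large $\kappa$. Each level that is negative at $\kappa$ crosses zero exactly once, at a deeper trimer. We obtain the Birman-Schwinger rule
\begin{equation}
\text{number of trimers below $-\kappa^2$}=n(1,B).\label{eq_bs}
\end{equation}
For $\cp P=0$ and $\delta>0$, the estimates below show that $B$ is bounded at $\kappa=0$. The rule extends to that case, because the forms $L(\kappa)$ decrease to $L(0)$.

\subsection{Angular momentum sectors}

Let $\cp P=0$, $\kappa\leq1$ and $h=\kappa+\delta>0$. Define $A_-=A(\cp r,\Pi\cp r')$ and $A_+^2=A_-^2+4utt'$. Then $2D=A_+^2+A_-^2+(A_+^2-A_-^2)\cos(\varphi-\varphi')$. The angular integral is elementary, and in sector $m$ the operator $B$ has the following kernel on $L^2(d^2r)$:
\begin{equation}
B_m(\cp r,\cp r')=-\frac1{2\pi A_+A_-}\sqrt{\frac{|tt'|}{TT'}}\left(\frac{A_--A_+}{A_-+A_+}\right)^{|m|}.\label{eq_Bm}
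\end{equation}

We need two properties of $T$, whose arguments are now $q=|t|$ and $w=\kappa^2+vr^2+uvz^2$. First, for all $0\leq w'\leq w$ we have $|R(w')-1|\leq r+\sqrt w$, so $S_-(w')\leq C\sqrt w$. Integrating Eq.~(\ref{eq_dF}) and using $F(q,0)\geq1/a_c$, we get
\begin{equation}
T\geq\delta+c\sqrt w\geq c(r+h).\label{eq_Tlow}
\end{equation}
Second, near the ring and up to errors $O(r^2+\kappa^2)$,
\begin{equation*}
R=1+ux,\qquad S_+=\sqrt v\,(2+ux),\qquad S_-=\sqrt u\sqrt{\kappa^2+(1-u^2)r^2}.
\end{equation*}
Equation~(\ref{eq_F}) is smooth in these three variables. Its first-order expansion is $1/a_c+S_-/2u+\sqrt v\,x/2$, so
\begin{equation}
T=\frac{W(\cp r)}{2\sqrt u}+O(r^2+\kappa^2).\label{eq_Texp}
\end{equation}

Put $\rho=\sqrt{r^2+r'^2}$. We have $\sqrt v\rho\leq A_\pm\leq C(1+\rho)$ and $A_+^2+A_-^2\geq2[v(t-1)^2+ut^2]\geq2uv$. If $\zeta$ is the ratio of the smaller of $A_\pm$ to the larger, the last factor in Eq.~(\ref{eq_Bm}) has modulus $[(1-\zeta)/(1+\zeta)]^{|m|}\leq e^{-2|m|\zeta}$. The inner block therefore obeys
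\begin{equation}
|B_m^{\rm in}(\cp r,\cp r')|\leq\frac{Ce^{-c|m|\rho}}{\rho\sqrt{(r+h)(r'+h)}}.\label{eq_maj}
\end{equation}
For $r\leq\Lambda<r'$, the same bounds give $|B_m|\leq Ce^{-c|m|}r^{-1/2}r'^{-2}$. The mixed blocks thus have HS norm at most $Ce^{-c|m|}$, uniformly in $h$. The variational principle and Eqs.~(\ref{eq_weyl}) and (\ref{eq_uv}) now give, for small $\epsilon>0$,
\begin{equation}
n(1,B_m^{\rm in})\leq N_m\leq n(1-\epsilon,B_m^{\rm in})+C\epsilon^{-2}e^{-c|m|}.\label{eq_sand}
\end{equation}

\subsection{Efimov exponents}\label{sec_exp}

The operator $\mathcal S=\mathcal B_{0,0,0}$ is scale invariant. In the coordinates $\cp r=e^\sigma(\cos\alpha,\sin\alpha)$, it is unitarily equivalent to the convolution
\begin{equation}
\mathcal S=\frac{[\omega(\alpha)\omega(\alpha')]^{-1/2}}{2\pi\sqrt{2\cosh(\sigma-\sigma')-2u\cos(\alpha-\alpha')}},\qquad\omega=\sqrt{1-u^2}+\sqrt{uv}\cos\alpha>0.
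\end{equation}
We expand in powers of $u\cos(\alpha-\alpha')$ and use $\int d\sigma\,e^{is\sigma}(2\cosh\sigma)^{-b}=|\Gamma(\frac{b+is}2)|^2/[2\Gamma(b)]$. The Fourier transform in $\sigma$ is then the compact operator
\begin{equation}
\hat{\mathcal S}(s)=\sum_{\ell\in\mathbb Z}\tau_{|\ell|}(s)\,\omega^{-1/2}P_\ell\,\omega^{-1/2},\qquad
\tau_\ell(s)=\sum_{j=0}^\infty\frac{u^{2j+\ell}\,|\Gamma(j+\frac\ell2+\frac14+\frac{is}2)|^2}{2\sqrt\pi\,j!\,(j+\ell)!},\label{eq_symbol}
\end{equation}
where $P_\ell$ projects onto $e^{i\ell\alpha}$. Each $\tau_\ell$ is positive and decreases strictly to zero with $|s|$. The same is therefore true of the eigenvalues of $\hat{\mathcal S}(s)$. The Efimov exponents are the finitely many $s>0$ at which an eigenvalue equals $1$. We define $s^\pm$ as their sum, with multiplicity, in the subspace $\Pi=\pm1$.

Keeping only $\ell=0$ bounds $\hat{\mathcal S}$ from below by an even rank-one operator, with eigenvalue $\tau_0\langle1/\omega\rangle=\tau_0/\sqrt v$. We retain the term $j=0$ and apply the product formula for the gamma function, with $\sum_{j\geq1}(j+\frac14)^{-2}<1.2$. As $\Gamma(\frac14)^2/(2\sqrt\pi)>3.70$, the largest even eigenvalue exceeds
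\begin{equation}
3.70\,\sqrt{1+\eta}\ \frac{e^{-0.3s^2}}{1+4s^2}.
\end{equation}
This is greater than $1$ at $s=0.73$ for every $\eta$, so $s^+>0.73$. For equal masses, it gives $s^+>0.88$.

Similarly, keeping only the projection onto $\sin\alpha$ gives an odd eigenvalue of at least
\begin{equation*}
\tau_1\left\langle\frac{2\sin^2\alpha}{\omega}\right\rangle=\frac{2\tau_1}{\sqrt{1-u^2}+\sqrt v},
\end{equation*}
which increases with $\eta$. At $\eta=5.5$, four terms of Eq.~(\ref{eq_symbol}) give $2\tau_1(0)>0.937$, while the denominator is below $0.926$. Hence $s^->0$ for $\eta\geq5.5$.

\subsection{Efimov towers at fixed angular momentum}

To prove (i), fix $m$ and set $\delta=0$. In the coordinates $(\sigma,\alpha)$, the bound (\ref{eq_maj}) becomes
\begin{equation*}
|B_m^{\rm in}|\leq Ce^{-|\sigma-\sigma'|/2}\left[\frac{rr'}{(r+\kappa)(r'+\kappa)}\right]^{1/2}.
\end{equation*}
Choose a small $\theta>0$ and consider the window $\kappa/\theta<r<\theta$, whose length in $\sigma$ is $\mathcal L=\ln(\theta^2/\kappa)$. We make three replacements.

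First, we discard the kernel outside the window. By the bound above, the HS norm of the discarded part stays bounded as $\kappa\to0$. Second, Eqs.~(\ref{eq_Bm}) and (\ref{eq_Texp}) show that the kernel inside the window is that of $(-1)^{m+1}\mathcal S\Pi$, with a uniform relative error $O(\theta)$. Dropping this error costs a squared HS norm $O(\theta^2\mathcal L)$, with an $m$-dependent constant. Third, we make the convolution periodic on the window. Since its kernel decays as $e^{-|\sigma-\sigma'|/2}$, this costs a bounded HS norm.

The positive eigenvalues of the resulting operator are those of $\hat{\mathcal S}^\pm(2\pi j/\mathcal L)$, $j\in\mathbb Z$. By their monotonicity, the number above $\beta>0$ is
\begin{equation}
\frac{\mathcal L}\pi\int_0^\infty ds\ n\big(\beta,\hat{\mathcal S}^\pm(s)\big)+O(1).
\end{equation}
The integral is continuous in $\beta$ and equals $s^\pm$ at $\beta=1$. We apply Eqs.~(\ref{eq_weyl}) and (\ref{eq_sand}), divide by $\ln(1/\kappa)$, and let $\kappa$, $\theta$ and $\epsilon$ tend to zero in this order. This gives Eq.~(\ref{eq_r1}).

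\subsection{Spectrum of the bilayer operator}

Let $(\kappa,\delta)$ be $(1,0)$ or $(0,1)$, and write $\mathcal B_d$ for the operator (\ref{eq_B}). Its kernel is bounded by the right-hand side of Eq.~(\ref{eq_maj}), with $h=1$ and $|m|$ replaced by $d$. The squared HS norm of this majorant is at most
\begin{equation}
G(d)=C\int_0^\infty\frac{d\rho}\rho\,\min(1,\rho^2)\,e^{-2cd\rho}.
\end{equation}
The function $G$ is decreasing and integrable on $(0,\infty)$. In particular, $\mathcal B_d$ is compact, is continuous in $d>0$, and tends to zero as $d\to\infty$. Next, we write
\begin{equation}
\frac{e^{-dA/\sqrt u}}A=\int_0^\infty\frac{dp}{\sqrt{\pi p}}\,e^{-d^2/4up-p\kappa^2}\,e^{-pvr^2}e^{-pu|\cp r-\cp r'|^2}e^{-pvr'^2}.
\end{equation}
Each Gaussian kernel is strictly positive definite. Hence $\mathcal B_d$ is positive, and its eigenvalues decrease strictly with $d$. For $(\kappa,\delta)=(1,0)$, it follows that
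\begin{equation}
n(1,\mathcal B_d^\pm)=\#\{j:d_j^\pm>d\},\qquad
\sum_jd_j^\pm=\int_0^\infty n(1,\mathcal B_y^\pm)\,dy\leq\int_0^\infty G(y)\,dy<\infty.\label{eq_sum}
\end{equation}
The same holds for $\tilde d_j^\pm$ when $(\kappa,\delta)=(0,1)$.

Since $s^+>0$, the even part of $\mathcal S$ has an infinite-dimensional spectral subspace above $1$. For any $J$, we can thus find a $J$-dimensional space of even functions, compactly supported away from $\cp r=0$, on which $\mathcal S>1$. By scaling, $\mathcal B_{\kappa,\delta,d}$ is unitarily equivalent to $\mathcal B_{\sqrt d\kappa,\sqrt d\delta,\sqrt d}$. The latter kernel tends to $\mathcal S$ uniformly on that support as $d\to0$. Therefore $n(1,\mathcal B_d^+)\to\infty$. Both even sequences are infinite, and $0<\mathcal C,\tilde{\mathcal C}<\infty$.

\subsection{Large angular momenta and the total number of trimers}

We prove (ii) and (iii) together, taking $(\kappa,\delta)=(h,0)$ and $(0,h)$, respectively. Let $h\to0$ and $|m|h\to d>0$, with $m$ of fixed parity. At the arguments $(h\cp r,h\cp r')$, we have $t,t'\to1$ and $A_+\to2\sqrt u$, while $A_-$ is proportional to $h$. Equations~(\ref{eq_Bm}) and (\ref{eq_Texp}) then give the pointwise limit
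\begin{equation}
h^2B_m^{\rm in}(h\cp r,h\cp r')\to(-1)^{m+1}\mathcal B_d(\cp r,\Pi\cp r').\label{eq_lim}
\end{equation}
The left-hand side is unitarily equivalent to $B_m^{\rm in}$. By Eq.~(\ref{eq_maj}) and dominated convergence, the limit holds in HS norm. Since $\mathcal B_d$ is positive, the positive eigenvalues of the limit are those of $\mathcal B_d^+$ for odd $m$, and those of $\mathcal B_d^-$ for even $m$.

Equation~(\ref{eq_sand}) now yields $N_m\to n(1,\mathcal B_d^\pm)$ whenever $1$ is not an eigenvalue of $\mathcal B_d^\pm$. Choosing $\delta=0$ and $\kappa=d/|m|$, with $d$ just below and just above $d_j^\pm$, proves Eq.~(\ref{eq_r2}).

To sum over sectors, fix a parity and let $m(y)$ be the smallest integer of that parity with $m(y)\geq y/h$. Each $m\geq2$ corresponds to an interval of length $2h$ in $y$, and the sectors $\pm m$ are degenerate. Thus
\begin{equation}
h\sum_{m\ {\rm odd\,(even)}}n(\beta,B_m^{\rm in})=\int_0^\infty n\big(\beta,B_{m(y)}^{\rm in}\big)\,dy+O\big(h\ln(1/h)\big).
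\end{equation}
The error comes from $|m|\leq1$, where Eq.~(\ref{eq_maj}) gives $\|B_m^{\rm in}\|_2^2=O(\ln(1/h))$. The integrand is at most $G(y)/\beta^2$. By Eq.~(\ref{eq_lim}), it tends to $n(\beta,\mathcal B_y^\pm)$ for all but countably many $y$. The last term in Eq.~(\ref{eq_sand}) has a finite sum over $m$. Dominated convergence therefore gives
\begin{equation}
\int_0^\infty n(1,\mathcal B_y)\,dy\leq\liminf_{h\to0}hN\leq\limsup_{h\to0}hN\leq\int_0^\infty n(1-\epsilon,\mathcal B_y)\,dy.
\end{equation}
As $\epsilon\to0$, the right-hand side tends to the left-hand side, again by dominated convergence. With Eq.~(\ref{eq_sum}), this proves Eqs.~(\ref{eq_r3}) and (\ref{eq_r4}).

\subsection{Trimers with finite center-of-mass momentum}

Finally, we prove (iv). Let $\delta=0$ and $\cp P=(2\cos\varphi_0,0,0)$, with $0<\varphi_0<\pi/2$. Suppose that one fermion sits at the ring point $\cp n(\varphi)=(\cos\varphi,\sin\varphi,0)$. The remaining pair lies inside the flat band exactly when $|\varphi|<\varphi_0$. On this open arc, the zero-energy exchange kernel
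\begin{equation}
K(\varphi,\varphi')=\frac1{u|\cp P-\cp n(\varphi)-\cp n(\varphi')|^2}
\end{equation}
is continuous. Its denominator vanishes only at $(\varphi,\varphi')=\pm(\varphi_0,-\varphi_0)$. The tangents to the ring at $\pm\varphi_0$ are linearly independent. For small $y,y'>0$, $K(\varphi_0-y,-\varphi_0+y')$ is therefore comparable to $(y^2+y'^2)^{-1}$, whereas $K(\varphi_0-y,\varphi_0-y')$ is bounded.

Take $\varphi_j=\varphi_0-\epsilon^j$ for $j=1,\dots,J$. The matrix $\epsilon^{i+j}[K(\varphi_i,\varphi_j)-K(\varphi_i,-\varphi_j)]$ has diagonal entries below $-c$ and off-diagonal entries $O(\epsilon)$. It is negative definite for small $\epsilon$. Replacing the points $\pm\varphi_j$ by narrow bumps of opposite signs, we obtain a $J$-dimensional space of odd functions $g(\varphi)$, supported inside the arc, on which $K$ is negative definite.

Now set $f=g(\varphi)/r^2$ for $\kappa<r<r_0$, and $f=0$ elsewhere. For small fixed $r_0$, the pair momentum on the support stays below some $q_0<1$. By Eq.~(\ref{eq_S}), $S_\pm$ are then bounded away from zero. Equations~(\ref{eq_dF}) and (\ref{eq_flat}) give $T\leq Cr^2$, where $C$ may depend on the support. The diagonal term of $L$ is thus only $O(\ln(1/\kappa))$. In the exchange term, the weight $d^2r/r^2$ concentrates on the ring as $\kappa\to0$, so
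\begin{equation}
\langle f,L(\kappa)f\rangle=\frac{\ln^2\kappa}{4\pi^2}\left[\langle g,Kg\rangle+o(1)\|g\|^2\right].
\end{equation}
For small $\kappa$, this is negative on the whole trial space. By Eq.~(\ref{eq_bs}), there are at least $J$ trimers, and $J$ is arbitrary. A positive $\delta$ only adds $\delta\int d\nu\,|f|^2$ to the form, so $J$ trimers remain for small $\delta>0$.

\section{Summary}\label{sec_fin}

We have shown that trimers form before pairs at every mass ratio in the three-dimensional Rashba mixture. At the pairing threshold, the dimer band is flat and the whole Rashba ring is resonant. Each angular momentum sector then becomes a bilayer problem at low energy, and each odd sector contains infinitely many trimers. Summing over sectors gives the $|E|^{-1/2}$ law at the threshold and the $(1/a_c-1/a_s)^{-1}$ law for the number of Borromean states. Below the mass ratio $13.607$, no three-body parameter is needed, and the SOC sets the scale of every tower.

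The results assume zero-range interactions and an exactly degenerate ring. We expect a finite range or an anisotropic SOC to cut off the shallowest levels in general, but have not analyzed these corrections. Equation~(\ref{eq_r1}) fixes the mean logarithmic level spacing, not the ratio of consecutive levels, and we have not evaluated $\mathcal C$ or $\tilde{\mathcal C}$ numerically. How these trimers compete with pairing superfluidity at finite density remains open.

\end{document}
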